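\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sect}{\par\bigskip\refstepcounter{section}%
  \noindent\S\,\textbf{\thesection.}\ }

\title{A short proof that the moduli variety of curves of genus 3 is rational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a self-contained proof of Katsylo's theorem that $M_3$ is
rational. Every calculation in it can be done by hand.
\end{abstract}
\maketitle

\sect
Let $M_3$ be the coarse moduli variety of smooth complex projective
curves of genus $3$. It is irreducible of dimension $6$. The
nonhyperelliptic curves form a dense open subset, whose points are the
$PGL_3$-orbits of smooth plane quartics. Our subject is the following
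theorem of Katsylo \cite{K1,K2}.

\begin{theorem}\label{main}
The variety $M_3$ is rational.
\end{theorem}

We regard a ternary quartic as a symmetric tensor $g=(g_{ijkl})$ and
write $V$ for the $15$-dimensional space of quartics. Let $S$ be the
space of quadratic forms, that is, of symmetric $3\times3$ matrices.
For $g\in V$ and $X,Y\in S$ put
\[
G_{ij}=(g_{ijkl})_{k,l}\in S,\qquad p(g)=(\tr G_{ij})_{i,j}\in S,\qquad
\langle X,Y\rangle=\tr X\tr Y-\tr XY .
\]
Let $U\subset V$ be the cone of those $g$ for which the tensor
\begin{equation}\label{f}
f_{ijkl}=\langle G_{ij},G_{kl}\rangle
+\beta\,(\delta_{ij}\delta_{kl}-\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})
\end{equation}
is totally symmetric for some $\beta\in\C$. Total symmetry means that
$f_{1123}=f_{1213}$ and $f_{2233}=f_{2323}$ (cyc.). Here and below
``(cyc.)'' adds the formulas obtained by permuting the indices $1,2,3$
cyclically. So $U$ is given by the five quadratic equations
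\begin{equation}\label{U}
\langle G_{11},G_{23}\rangle=\langle G_{12},G_{13}\rangle\ \ \text{(cyc.)},
\qquad D_1=D_2=D_3,
\end{equation}
where $D_1=\langle G_{23},G_{23}\rangle-\langle G_{22},G_{33}\rangle$
(cyc.). On $U$ we have $2\beta=D_1$, and \eqref{f} defines an
$O_3$-equivariant quadratic map $f:U\to V$. The double conic
\[
e_{ijkl}=\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}
\]
belongs to $U$, with $\beta=-10$ and $f(e)=8e$.

Let $N\subset O_3$ be the group of signed permutation matrices. We write
$PU$ for the projectivization of $U$, and $[g]$ for the class of $g$.

\begin{theorem}\label{rigid}
There is an open subset $U'\subset U$, containing $e$ and invariant under
$O_3$ and scalars, with the following property. If $g,g'\in U'$,
$\gamma\in GL_3$ and $f(g')\in\C^*\gamma f(g)$, then $\gamma\in\C^*O_3$ and
$g'\in\C^*\gamma g$. Moreover, $f$ does not vanish on $U'$.
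\end{theorem}

\begin{theorem}\label{slice}
There is a locally closed $N$-invariant subset $Z\subset PU$ of pure
dimension $6$ such that
\begin{enumerate}
\item $p(g)$ is diagonal with distinct eigenvalues for all $[g]\in Z$;
\item $[e]$ lies in the closure of $Z$;
\item $Z/N$ is irreducible and rational.
\end{enumerate}
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{main}]
By (2), the open subset $Z'=Z\cap PU'$ of $Z$ is nonempty. Suppose that
$[g],[g']\in Z'$ and that $\gamma\in PGL_3$ takes $[f(g)]$ to $[f(g')]$. By
Theorem \ref{rigid}, $\gamma$ is represented by an orthogonal matrix and
$[g']=\gamma[g]$. By (1), this matrix lies in $N$. Hence the map
\[
PGL_3\times Z'\to PV,\qquad(\gamma,[g])\mapsto\gamma[f(g)],
\]
has finite fibers. Both sides have dimension $14$, so the map is dominant.
Thus the curve $f(g)=0$ is smooth for $[g]$ in a nonempty $N$-invariant
open subset $Z''\subset Z'$, and the resulting morphism $Z''/N\to M_3$ is
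dominant and injective. It is therefore birational, and (3) applies.
\end{proof}

The original proof occupies two papers. In \cite{K1} the problem is
reduced to the quotient by $SO_3$ of a component of an intersection of five
quadrics. In \cite{K2} that quotient is shown to be rational. B\"ohning
\cite{B} gives a detailed account of both parts. We keep Katsylo's division
into two steps and borrow several of his constructions, but we use no result
of these papers.

The reduction, as presented in \cite[\S2]{B}, goes through covariants of
degrees $3$ and $5$. It relies on computer decompositions of symmetric powers
of $V$ up to the eighth, and on rank calculations with the explicit
covariants. We replace all of this by formula \eqref{f} and one identity of
vector algebra. The operator $T_g$ and the bilinear conditions of
\S\ref{s1} are modelled on Katsylo's maps, denoted $\epsilon$ and $\alpha$
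in \cite{B}. There $\alpha$ recovers a quartic from an operator; here it is
used in the opposite direction.

In the second step, the diagonalization of $p(g)$, the variables $r_i,y_i$
and the projection from a line all come from \cite{K2}. The difficulty is to
find the line. Katsylo gets it from the octahedral binary octics, by
determining the components of a threefold of degree $32$ and sorting the $32$
points of a linear section. In our notation these octics become Fermat
quartics, and the line is found from six linear equations.

Theorem \ref{rigid} is proved in \S\ref{s1}. In \S\ref{s2} we reduce the five
equations \eqref{U} to two. In \S\ref{s3} we solve these two and prove Theorem
\ref{slice}. The line needed there is constructed in \S\ref{s4}.

\sect\label{s1}
Here we recover $g$ and the conic $I$ from the quartic $f(g)$, by solving two
systems of linear equations.

Write a linear operator $T:S\to S$ as
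$(TX)_{ij}=\sum_{k,l}T_{ij}^{kl}X_{kl}$, with $T_{ij}^{kl}$ symmetric in each
pair of indices. For any quartic $f$, let $\mathcal T(f)$ be the space of
operators $T$ that satisfy, \emph{in every basis of $\C^3$}, the conditions
\begin{enumerate}
\item[(a)] $\sum_jT_{ij}^{kj}=0$ for all $i,k$;
\item[(b)] the tensor $B_{ijkl}=\sum_{m,n}T_{ij}^{mn}f_{mnkl}$ satisfies
$B_{ijkl}=B_{klij}$;
\item[(c)] $\sum_j\bigl(f_{111j}T_{12}^{3j}-f_{121j}T_{11}^{3j}\bigr)=0$.
\end{enumerate}
For $h\in S$, let $\langle X,Y\rangle_h$ be the coefficient of $\lambda\mu\nu$
in $\det(\lambda X+\mu Y+\nu h)$. It is symmetric and trilinear in $X,Y,h$, and
$\langle X,Y\rangle_I=\langle X,Y\rangle$. Put
\[
\mathcal C(T)=\{h\in S\mid\langle TX,Y\rangle_h=\langle X,TY\rangle_h
\text{ for all }X,Y\in S\}.
\]
These definitions are covariant: for $\gamma\in GL_3$ we have
\begin{equation}\label{cov}
\mathcal T(\gamma f)=\gamma\mathcal T(f),\qquad
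\mathcal C(\gamma T)=\gamma\,\mathcal C(T).
\end{equation}

Set $\overline X=(\tr X)I-X$. For $g\in V$ define an operator $T_g$ by
\[
(T_gX)_{ij}=\langle G_{ij},X\rangle,\qquad\text{that is,}\qquad
(T_g)_{ij}^{kl}=(\overline{G_{ij}})_{kl}.
\]
Then $\langle T_gX,Y\rangle=\sum g_{ijkl}\overline Y_{ij}\overline X_{kl}$.
Hence $I\in\mathcal C(T_g)$. Since $X\mapsto\overline X$ is bijective, it also
follows that the $O_3$-equivariant linear map $g\mapsto T_g$ is injective.

\begin{lemma}\label{identity}
If $g\in U$, then $T_g\in\mathcal T(f(g))$.
\end{lemma}

\begin{proof}
Conditions (a) and (b) do not depend on the basis. The sum in (a) is
$\tr G_{ik}-\sum_jg_{ijkj}=0$. Substituting \eqref{f} into (b) gives
\[
B_{ijkl}=\langle G_{ij},T_gG_{kl}\rangle+2\beta g_{ijkl},
\]
which has the required symmetry because $I\in\mathcal C(T_g)$.

The left side of (c) is only multiplied by a nonzero constant when a basis
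$v_1,v_2,v_3$ is replaced by another with the same flag
$\C v_1\subset\C v_1+\C v_2$. A general flag comes from an orthonormal basis.
By continuity and $O_3$-equivariance, it is therefore enough to check (c) in
the standard basis, for all $g\in U$.

Substitute \eqref{f} into (c), keeping the indices in the order written. The
terms containing $\beta$ give $\beta(g_{1231}-g_{1132})=0$. With $C_i=G_{1i}$,
the remaining terms are
\[
\sum_j\Bigl(\langle C_1,C_j\rangle(\overline{C_2})_{3j}
-\langle C_2,C_j\rangle(\overline{C_1})_{3j}\Bigr).
\]
This is a cubic polynomial in the symmetric $3$-tensor $(C_i)_{jk}=g_{1ijk}$.
We claim that it vanishes identically.

Let $K$ be the trilinear form obtained by taking the three matrices in each
term, from left to right, from three different symmetric $3$-tensors. Cubes of
vectors span the space of these tensors. So it suffices to show that the
symmetrization of $K$ vanishes on $a^3,b^3,c^3$ for general $a,b,c\in\C^3$. Put
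\[
a'=b\times c,\qquad b'=c\times a,\qquad c'=a\times b,\qquad d=\det(a,b,c).
\]
For the tensor $a^3$ we have $C_i=a_i\,aa^t$. Therefore
\begin{align*}
K(a^3,b^3,c^3)
&=\langle aa^t,bb^t\rangle\,(a_1c_2-a_2c_1)\,
\bigl((c\cdot c)b_3-(b\cdot c)c_3\bigr)\\
&=-(c'\cdot c')\,b'_3\,(c\times a')_3 .
\end{align*}
From $d\,c=a'\times b'$ we get
$d\,(c\times a')=(a'\cdot a')b'-(a'\cdot b')a'$, and so
\[
d\,K(a^3,b^3,c^3)=(c'\cdot c')(a'\cdot b')\,a'_3b'_3
-(a'\cdot a')(c'\cdot c')\,(b'_3)^2 .
\]
The first term on the right is unchanged by $a\leftrightarrow b$, and the
second by $a\leftrightarrow c$. But $d$ changes sign under every transposition.
Hence the sum of $K(a^3,b^3,c^3)$ over all permutations of $a,b,c$ is zero.
\end{proof}

\begin{lemma}\label{ate}
$\dim\mathcal C(T_e)=\dim\mathcal T(e)=1$.
\end{lemma}

\begin{proof}
We have $T_eX=4(\tr X)I-2X$. Thus $T_e$ has eigenvalue $10$ on $I$ and
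eigenvalue $-2$ on the traceless matrices. If $h\in\mathcal C(T_e)$, then for
every traceless $X$
\[
0=\langle I,X\rangle_h=\langle h,X\rangle_I=-\tr hX,
\]
so $h\in\C I$.

For $f=e$ the tensor $B$ in (b) determines $T$, by the formula
\[
10\,T_{ij}^{kl}=5B_{ijkl}-\delta_{kl}\sum_mB_{ijmm}.
\]
In any orthonormal basis, (a) and (c) become
\begin{equation}\label{B}
5\sum_jB_{ijkj}=\sum_jB_{ikjj},\qquad 3B_{1213}=B_{1123}.
\end{equation}
By (b), the map $T\mapsto B$ identifies $\mathcal T(e)$ with an
$SO_3$-submodule of $\operatorname{Sym}^2S$. The latter is a sum of irreducible
modules of dimensions $9,5,5,1,1$. A submodule is the sum of its intersections
with the three isotypic components, so we examine these in turn.

The $9$-dimensional module consists of the traceless totally symmetric tensors.
It contains $v^4$ whenever $v\cdot v=0$. If $v_1v_2v_3\ne0$, this tensor
violates the second equation in \eqref{B}. So this module does not occur in
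$\mathcal T(e)$.

The next component consists of the tensors
\[
n_{ij}\delta_{kl}+\delta_{ij}n_{kl}
+n'_{ik}\delta_{jl}+n'_{il}\delta_{jk}+n'_{jk}\delta_{il}+n'_{jl}\delta_{ik}
\]
with $n,n'\in S$ traceless. The first equation in \eqref{B} reads
$5(2n+5n')=3n+4n'$, that is, $n=-3n'$. The second reads $n_{23}=3n'_{23}$ in
every orthonormal basis, that is, $n=3n'$. Hence $n=n'=0$.

Finally, the invariant tensor $\delta_{ij}\delta_{kl}$ violates the first
equation. So $\dim\mathcal T(e)\le1$, and equality holds by Lemma
\ref{identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $U'$ be the set of $g\in U$ with $\dim\mathcal T(f(g))\le1$ and
$\dim\mathcal C(T_g)\le1$. It is open by semicontinuity, it is invariant under
$O_3$ and scalars, and it contains $e$ by Lemma \ref{ate}. Since
$\dim\mathcal T(0)>1$, the map $f$ does not vanish on $U'$. By Lemma
\ref{identity}, for $g\in U'$ we have
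\[
\mathcal T(f(g))=\C T_g,\qquad\mathcal C(T_g)=\C I .
\]
Now let $f(g')\in\C^*\gamma f(g)$. By \eqref{cov} we get first
$\C T_{g'}=\C\gamma T_g$, and then $\C I=\C\gamma I$. Hence
$\gamma\in\C^*O_3$. It follows that $\C T_{g'}=\C T_{\gamma g}$, and so
$g'\in\C^*\gamma g$.
\end{proof}

\sect\label{s2}
We now write out the equations \eqref{U} for quartics with $p(g)$ diagonal, and
divide by the subgroup $H\subset N$ of diagonal matrices. Note that $N/H=S_3$.

Let $M\subset V$ be the set of $g$ such that $p(g)$ is diagonal and
$g_{1123}\,g_{2231}\,g_{3312}\ne0$. The first condition says that
$g_{1123}+g_{2223}+g_{2333}=0$ (cyc.). So $M$ has coordinates
$p_i,b_i,r_i\in\C$ and $t_i\in\C^*$, $i=1,2,3$, defined by
\begin{gather*}
g_{2233}=b_1,\qquad g_{1111}=p_1-b_2-b_3,\\
g_{1123}=-2t_1,\qquad g_{2223}=(1+r_1)t_1,\qquad g_{2333}=(1-r_1)t_1
\qquad\text{(cyc.)}.
\end{gather*}
Then $p(g)=\operatorname{diag}(p_1,p_2,p_3)$ and
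\begin{align*}
G_{11}&=\begin{pmatrix}
p_1-b_2-b_3&(1+r_3)t_3&(1-r_2)t_2\\
(1+r_3)t_3&b_3&-2t_1\\
(1-r_2)t_2&-2t_1&b_2\end{pmatrix},\\
G_{23}&=\begin{pmatrix}
-2t_1&-2t_2&-2t_3\\
-2t_2&(1+r_1)t_1&b_1\\
-2t_3&b_1&(1-r_1)t_1\end{pmatrix}.
\end{align*}
The other $G_{ij}$ are obtained by permuting the subscripts, the rows and the
columns cyclically.

The group $H$ fixes $p_i,b_i,r_i$ and changes the signs of an even number of
the $t_i$. Put $y_1=t_2t_3/t_1$ (cyc.). Then
\begin{equation}\label{ty}
t_1^2=y_2y_3\ \ \text{(cyc.)},\qquad t_1t_2t_3=y_1y_2y_3 .
\end{equation}
So $t\mapsto y$ is the quotient map of $(\C^*)^3$ by $H$. It is an unramified
covering of degree $4$, and it commutes with multiplication by scalars.

Divide the equation
$\langle G_{11},G_{23}\rangle=\langle G_{12},G_{13}\rangle$ by $t_1$. It becomes
\begin{equation}\label{p}
2p_1=-(13-7r_2+7r_3-r_2r_3)\,y_1-4b_1+(7-r_1)b_2+(7+r_1)b_3
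\quad\text{(cyc.)}.
\end{equation}
The same matrices, together with \eqref{ty}, give
\begin{equation}\label{D}
\begin{aligned}
D_1={}&-p_2p_3+b_1(p_2+p_3-4b_1-b_2-b_3)+b_2b_3\\
&-4(1+r_1^2)y_2y_3-4(3+r_2)y_3y_1-4(3-r_3)y_1y_2\quad\text{(cyc.)}.
\end{aligned}
\end{equation}

Let $R=\C^3$ have coordinates $r=(r_1,r_2,r_3)$, and let $W=\C^6$ have
coordinates $w=(y_1,y_2,y_3;b_1,b_2,b_3)$. From now on \eqref{p} and \eqref{D}
serve as definitions of polynomials $p_i$ and $D_i$ on $R\times W$. Put
$E=\C^3/\C(1,1,1)$ and define
\[
P_r(w)=(p_1,p_2,p_3)\in E,\qquad Q_r(w)=(D_1,D_2,D_3)\in E .
\]
The map $P_r$ is linear and $Q_r$ is quadratic. We have shown that
\begin{equation}\label{quot}
P(U\cap M)/H=\{(r,[w])\in R\times PW\mid Q_r(w)=0,\ y_1y_2y_3\ne0\}.
\end{equation}
The group $S_3$ permutes each of the triples $y_i$, $b_i$, $p_i$, $D_i$. On
$R$, an element of $S_3$ permutes the coordinates and multiplies them by its
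sign.

The double conic corresponds to the vector $w_e=(0,0,0;1,1,1)$. For every $r$,
formula \eqref{p} gives $p_1=p_2=p_3=5$ at $w_e$. Replacing $w$ by $w+sw_e$
adds $-4s(p_2+p_3)-20s^2$ to $D_1$. Hence
\begin{equation}\label{shift}
P_r(w_e)=0,\qquad Q_r(w+sw_e)=Q_r(w)+4sP_r(w).
\end{equation}

\sect\label{s3}
We turn to Theorem \ref{slice}. For fixed $r$, the equation $Q_r=0$ defines an
intersection of two quadrics in $PW$. The next lemma, proved in \S\ref{s4},
provides a line on it.

\begin{lemma}\label{line}
There are an $S_3$-invariant open neighborhood $R'$ of $0$ in $R$ and an
$S_3$-invariant line subbundle $\Phi\subset R'\times W$ such that
\begin{enumerate}
\item $P_r$ and $Q_r$ vanish on $\Phi_r$, and $w_e\notin\Phi_r$, for all
$r\in R'$;
\item $\Phi_0$ is spanned by $\varphi_0=(2,2,2;8,8,8)$.
\end{enumerate}
\end{lemma}

Put $L_r=\C w_e\oplus\Phi_r$, let $\varphi$ span $\Phi_r$, and write
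$Q_r(w,\varphi)=Q_r(w+\varphi)-Q_r(w)-Q_r(\varphi)$. By \eqref{shift} and Lemma
\ref{line}, the linear maps $P_r$ and $Q_r(\,\cdot\,,\varphi)$ vanish on $L_r$,
and
\begin{equation}\label{lin}
Q_r(w+sw_e+s'\varphi)=Q_r(w)+4sP_r(w)+s'Q_r(w,\varphi).
\end{equation}
The spaces $P(W/L_r)$ form a $\mathbb P^3$-bundle over $R'$. Let $\Omega$ be
the open subset of this bundle where $P_r(w)$ and $Q_r(w,\varphi)$ form a basis
of $E$. Let $Y$ be the set of points $(r,[w])\in R'\times PW$ that project to
$\Omega$ and satisfy $Q_r(w)=0$. Over a point of $\Omega$, the expression
\eqref{lin} vanishes for exactly one pair $(s,s')$, given by Cramer's rule. So
the projection
\[
Y\to\Omega
\]
is an $S_3$-equivariant isomorphism.

\begin{lemma}\label{limit}
The point $(0,[w_e])$ lies in the closure of $Y$. In particular $Y$ is
nonempty, hence irreducible of dimension $6$.
\end{lemma}

\begin{proof}
Take $r=0$ and
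\[
w_0=(-11,11,0;\,13,-13,0),\qquad w_1=(0,0,2;\,0,0,0).
\]
By \eqref{p}, the triple $(p_1,p_2,p_3)$ equals $(0,0,0)$ at $w_0$,
$(0,0,-13)$ at $w_1$, and $(27,27,27)$ at $\varphi_0$. By \eqref{D}, at
$w_0+s'\varphi_0$ we have, modulo $(1,1,1)$,
\[
(D_1,D_2,D_3)\equiv(945,945,315)+s'(-162,162,0).
\]
The vectors $\xi=(1,1,0)$ and $\eta=(1,-1,0)$ form a basis of $E$. In this
basis
\[
P_0(w_0)=0,\quad P_0(w_1)=13\xi,\quad Q_0(w_0)=630\xi,\quad
Q_0(w_0,\varphi_0)=-162\eta .
\]
For small $\varepsilon\ne0$, the vector $w=w_0+\varepsilon w_1$ therefore
defines a point of $\Omega$. The point of $Y$ above it is
$(0,[w+sw_e+s'\varphi_0])$, where
\[
Q_0(w)+52\,s\varepsilon\,\xi+s'Q_0(w,\varphi_0)=0 .
\]
As $\varepsilon\to0$ we get $52s\varepsilon\to-630$ and $s'\to0$. Thus
$s\to\infty$, and the point tends to $(0,[w_e])$.
\end{proof}

\begin{lemma}\label{rat}
The field $\C(Y)^{S_3}$ is purely transcendental over $\C$.
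\end{lemma}

\begin{proof}
The group $S_3$ acts faithfully on $k=\C(R)$. It acts semilinearly on the
$4$-dimensional $k$-space of rational sections of the bundle with fibers
$W/L_r$. By Hilbert's Theorem 90 for $GL_4$ \cite[Ch.~X, \S1]{S}, this space
has a basis of invariant vectors (the no-name lemma). Hence
$\C(Y)^{S_3}=\C(\Omega)^{S_3}$ is purely transcendental over $k^{S_3}$.

Put $\rho=r_1+r_2+r_3$. The functions $r_i/\rho$ have sum $1$ and are permuted
by $S_3$. Together with the invariant
$\Delta=(r_1-r_2)(r_2-r_3)(r_3-r_1)/\rho^2$ they generate $k$. So $k^{S_3}$ is
generated by three elements: $\Delta$ and the second and third elementary
symmetric functions of the $r_i/\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slice}]
If one $y_i$ vanished identically on $Y$, then by symmetry all three would, and
$Y$ would lie in the $5$-dimensional variety $R\times\mathbb P^2$. If two of
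the $p_i$ coincided on $Y$, then all three would, and $P_r(w)$ would vanish on
$Y$. Both are impossible. So the conditions
\[
y_1y_2y_3\ne0,\qquad p_i\ne p_j\quad(i\ne j)
\]
define a dense $S_3$-invariant open subset $Y'\subset Y$. Let
$Z\subset P(U\cap M)$ be its preimage under \eqref{quot}. It is an unramified
covering of $Y'$, so it has pure dimension $6$. Property (1) is clear. Property
(3) follows from Lemma \ref{rat}, since $Z/N=Y'/S_3$.

By Lemma \ref{limit} and the density of $Y'$ in $Y$, there is a sequence of
points $(r,[w])\in Y'$ with $r\to0$ and $w\to w_e$. For the corresponding
quartics we have $b_i\to1$ and $p_i\to5$, and also $t_i\to0$ by \eqref{ty}. So
these quartics tend to $e$, which proves (2).
\end{proof}

\sect\label{s4}
It remains to construct the bundle $\Phi$.

\begin{proof}[Proof of Lemma \ref{line}]
Let $F\subset V$ be the $SO_3$-orbit of the Fermat quartic
$x_1^4+x_2^4+x_3^4$. It consists of the sums $l_1^4+l_2^4+l_3^4$ with
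$l_1,l_2,l_3$ orthonormal linear forms. The stabilizer is finite, so $F$ is
irreducible of dimension $3$. Every $g\in F$ satisfies
\begin{equation}\label{fermat}
p(g)=I,\qquad\tr G_{ij}G_{kl}=g_{ijkl},
\end{equation}
because these relations are $O_3$-invariant and hold for $x_1^4+x_2^4+x_3^4$.
For $\beta=-\frac12$ the tensor \eqref{f} is then $\frac12e-g$. Hence
$F\subset U$.

Let $g\in F\cap M$ have coordinates $(r,w)$. By what was just said,
$P_r(w)=0$ and $Q_r(w)=0$. Take the relations $\tr G_{22}G_{23}=g_{2223}$ and
$\tr G_{33}G_{23}=g_{2333}$ from \eqref{fermat}, put $p_i=1$, and divide by
$t_1$. We obtain
\begin{equation}\label{six}
\begin{aligned}
2b_1-(3+r_1)b_3+4(1+r_3)y_1&=0,\\
2b_1-(3-r_1)b_2+4(1-r_2)y_1&=0\qquad\text{(cyc.)}.
\end{aligned}
\end{equation}
This is an $S_3$-invariant system of six linear equations in $w$. For any
$r\in R$, let $\Phi_r$ be its space of solutions. At $w_e$ the two left sides
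shown add up to $-2$, so $w_e\notin\Phi_r$. For $r=0$ the system says that
$b_1=b_2=b_3=4y_1=4y_2=4y_3$, so $\Phi_0=\C\varphi_0$. Thus
\[
R'=\{r\in R\mid\dim\Phi_r\le1\}
\]
is an invariant open neighborhood of $0$.

Let $F'$ be the open subset of $F$ formed by the quartics in $M$ with
$r\in R'$. It is nonempty: the orthonormal forms
$l_i=x_i-\frac23(x_1+x_2+x_3)$ give a quartic with $t_1=t_2=t_3=\frac2{27}$ and
$r=0$. Two quartics in $F'$ with the same $r$ have proportional vectors $w$.
Hence, by \eqref{quot}, they are proportional up to the action of $H$, and the
factor is $1$ because $p(g)=I$. So the map $F'\to R'$ has finite fibers. Both
varieties have dimension $3$, so its image is dense.

For $r$ in this image, $\Phi_r$ is a line on which $P_r$ and $Q_r$ vanish. It
follows that the determinant of \eqref{six} is identically zero. The system
thus has rank $5$ everywhere on $R'$, and the $\Phi_r$ form a line bundle over
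$R'$. By continuity, $P_r$ and $Q_r$ vanish on $\Phi_r$ for all $r\in R'$.
\end{proof}

\end{document}
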